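\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}
\makeatletter\let\c@subsection\c@equation\makeatother

\newcommand{\C}{\mathscr{C}}
\newcommand{\J}{\mathscr{J}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vcan}{v_{\mathrm{can}}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Jumps of Jacobians via cyclic covers}
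\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaya, Maex and Waeterschoot showed that Edixhoven's jumps of the Jacobian of a curve $C$ can be read off from a valuation on the canonical forms of $C$. We give a simpler proof. After a tame extension, the Lie algebra of the N\'eron model splits into eigenspaces, each of which is $H^1$ of an explicit line bundle on one fixed model of $C$. The theorem then follows from duality and a count of lengths. The same decomposition gives the multiplicities of the jumps in terms of the special fiber.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setup and motivation}\label{sub:setup}
Throughout, $k$ is a Henselian discretely valued field with ring of integers $R$, uniformiser $\pi$ and algebraically closed residue field $\tilde k$. We fix a smooth, proper, geometrically connected $k$-curve $C$ of genus $g\ge1$ that has a divisor of degree one. Its Jacobian is denoted by $J$, and we put $V=H^0(C,\omega_{C/k})$.

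The N\'eron model of $J$ need not commute with ramified base change. Edixhoven \cite{Edi92} recorded this failure, for tame extensions, in $g$ real numbers called the \emph{jumps}. For Jacobians their rationality was proved by Halle and Halle--Nicaise \cite{Hal10,HN16} through explicit resolutions, and by Eriksson--Halle--Nicaise \cite{EHN15} through logarithmic geometry. Kaya, Maex and Waeterschoot \cite{KMW23} then expressed the jumps in terms of a valuation on $V$. The purpose of this note is to simplify the proof of their theorem.

\subsection{Canonical valuation}
Fix an \emph{snc} model $\C$ of $C$, that is, a regular proper flat $R$-model whose special fiber $\C_s=\sum_E N_EE$ has strict normal crossings support. A nonzero $\omega\in V$ is a rational section of the relative canonical sheaf $\omega_{\C/R}$, so it has an order along each component $E$. Following \cite{KMW23}, put
\[
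\vcan(\omega)=\min_E\frac{\ord_E(\omega)+1}{N_E}-1,\qquad \vcan(0)=\infty .
\]
For real $\rho$, let $V^{\ge\rho}$ and $V^{>\rho}$ be the $R$-submodules of $V$ on which $\vcan\ge\rho$ and $\vcan>\rho$, and let $\Gr^\rho V=V^{\ge\rho}/V^{>\rho}$. The valuation does not depend on $\C$. We do not use this fact, and it will follow from the proof (Remark~\ref{rem:indep}).

\subsection{Main result}
We prove the main theorem of \cite{KMW23}, under the same hypotheses.

\begin{theorem}\label{thm:main}
Let $k$ and $C$ be as in Section~\ref{sub:setup}. Every $j\in[0,1)$ occurs exactly $\dim_{\tilde k}\Gr^{-j}V$ times among the jumps of $J$.
\end{theorem}

\begin{corollary}
Each jump of $J$ lies in $\frac1{N_E}\Z$ for some $E$, and so is rational.
\end{corollary}

\subsection{Lattices in $H^1$}
We work in $W=H^1(C,\OO_C)=\Lie J$, the dual of $V$. For $\lambda\in[0,1]$ put
\[
D_\lambda=\lfloor\lambda\C_s\rfloor=\sum_E\lfloor\lambda N_E\rfloor E,
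\qquad
L_\lambda=\operatorname{im}\bigl(H^1(\C,\OO_\C(D_\lambda))\to W\bigr).
\]
The $L_\lambda$ form an increasing chain of $R$-lattices from $L_0$ to $L_1=\pi^{-1}L_0$. This one chain describes the Lie algebra of the N\'eron model over every tame extension.

\begin{proposition}\label{prop:main}
Let $d\ge1$ be invertible in $R$, let $k'=k(\pi')$ with $\pi'^d=\pi$, and let $\J'$ be the N\'eron model of $J_{k'}$. Then, inside $W\otimes_kk'=\bigoplus_{m=0}^{d-1}\pi'^mW$,
\[
\Lie\J'=\bigoplus_{m=0}^{d-1}\pi'^mL_{m/d}.
\]
\end{proposition}

\subsection{A brief outline of the proof}
A tame base change of $\C$ is a cyclic cover branched along $\C_s$. Proposition~\ref{prop:main} is the eigenspace decomposition of $H^1$ of this cover. The elementary divisors that define the jumps can be read off from it, and the lattice dual to $L_\lambda$ is $V^{>\lambda-1}$. This gives the theorem.

Like \cite{KMW23}, we rely on resolution of surfaces, Raynaud's description of the N\'eron model, and duality. The proof in \cite{KMW23} uses in addition:
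\begin{enumerate}[label=(\alph*)]
\item weight functions on the Berkovich analytification and their behaviour under tame base change \cite{MN15,JN20};
\item orthogonal bases over a complete field \cite{BGR84}, followed by descent from $\hat k$ to $k$;
\item the unique prolongation of $\vcan$ to extensions of degree prime to its denominators;
\item Edixhoven's filtration, to show that these extensions suffice to compute the jumps.
\end{enumerate}
We use none of these. The place of (a) is taken by Lemma~\ref{lem:cover}, which we prove in full from the vanishing of $H^1(\OO)$ for blow-ups of a regular surface. Steps (b)--(d) disappear, because Proposition~\ref{prop:main} holds over $k$ itself and for every tame degree. We never consider $\vcan$, or any differential form, on $C_{k'}$.

\begin{remark}
The ideas have the following sources. Lemma~\ref{lem:cover} is the version over $R$ of the cyclic cover formula of Esnault and Viehweg \cite[\S3]{EV92}. The trace argument in its proof is the classical reason why quotient singularities are rational; see for instance \cite{Kov00}. Halle \cite{Hal10} already computed jumps from the Galois action on $H^1(\OO)$ of a resolved base change. He did so on the special fiber, by resolving the singularities explicitly and applying the Lefschetz--Riemann--Roch formula. Rounded multiples of $\C_s$ enter the study of jumps in \cite[\S5]{EHN15}, by way of logarithmic canonical sheaves. What we add is the observation that the cyclic cover formula, applied over $R$, proves Theorem~\ref{thm:main} directly.
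\end{remark}

\begin{example}
Let $C$ be an elliptic curve of Kodaira type II, in any residue characteristic. Three blow-ups at the cusp give an snc model with multiplicities $1,2,3,6$, and a N\'eron differential $\omega$ has orders $0,1,2,4$ along these components. So $\vcan(\omega)=-\frac16$. By Lemma~\ref{lem:dual} below, $L_\lambda$ equals $L_0$ for $\lambda<\frac56$ and $\pi^{-1}L_0$ otherwise. Proposition~\ref{prop:main} says that $\Lie\J'$ is generated by $\pi'^{-\lfloor d/6\rfloor}L_0$, and the jump is $\frac16$.
\end{example}

\subsection{Overview of the paper}
Section~\ref{sec:prelim} defines the jumps and states the standard results we cite. The proof occupies Section~\ref{sec:proof}. Section~\ref{sec:formula}, which the proof does not need, computes the multiplicities from $\C_s$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and assumptions}
Since $R$ is strictly Henselian, the finite tame extensions of $k$ are the fields $k'=k(\pi')$ with $\pi'^d=\pi$ and $d$ invertible in $R$. For such $d$, the ring $R$ contains the group $\mu_d$ of all $d$-th roots of unity, and $k'$ has ring of integers $R'=\bigoplus_{m=0}^{d-1}\pi'^mR$. We write $\ell(\cdot)$ for the length of a module. Lengths over $R$ and $R'$ agree, because the residue fields are the same.

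\subsection{Jumps}
Let $\J$ and $\J'$ be the N\'eron models of $J$ and $J_{k'}$. The identity of $J_{k'}$ extends to a morphism $\J_{R'}\to\J'$, which induces an inclusion of lattices $\Lie\J\otimes_RR'\subset\Lie\J'$ in $W\otimes_kk'$. Define integers $0\le c_1(d)\le\dots\le c_g(d)$ by
\begin{equation}\label{eq:Q}
Q:=\Lie\J'/(\Lie\J\otimes_RR')\cong\bigoplus_{i=1}^gR'/\pi'^{c_i(d)}R'.
\end{equation}
The \emph{jumps} of $J$ are the numbers $j_i=\lim_d c_i(d)/d$, where the tame degrees $d$ are ordered by divisibility \cite[\S6.1]{HN16}. In \cite{KMW23} the $c_i(d)$ are defined by the transposed map on invariant differentials, which has the same elementary divisors.

\subsection{Standard results on regular models}
Regular proper models are projective \cite[Theorem~8.3.16]{Liu02}. We use four further facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:res} \emph{Resolution.} Every projective flat model of $C$ is dominated by a regular one, and snc models exist \cite[8.3.51, 9.3.36]{Liu02}.

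\item\label{F:ray} \emph{Raynaud's theorem.} For any regular model $\mathscr X$ of $C$, the canonical isomorphism $\Lie J\cong H^1(C,\OO_C)$ extends to an isomorphism $\Lie\J\cong H^1(\mathscr X,\OO_{\mathscr X})$ \cite[Theorems~9.5/4 and 8.4/1]{BLR90}. The divisor of degree one is needed here, to ensure that the multiplicities in $\mathscr X_s$ have greatest common divisor~$1$.

\item\label{F:dual} \emph{Duality.} For line bundles $\mathcal L$ on $\C$ there are isomorphisms, natural in $\mathcal L$,
\[
H^0(\C,\omega_{\C/R}\otimes\mathcal L^{-1})\cong\Hom_R(H^1(\C,\mathcal L),R);
\]
see \cite[Theorem~6.4.32]{Liu02}.

\item\label{F:van} \emph{Vanishing.} If $B$ is a regular domain of dimension two and $Z\to\Spec B$ is proper and birational with $Z$ normal, then $H^1(Z,\OO_Z)=0$ \cite[Proposition~1.2]{Lip69}. (The reason is that $Z$ is dominated by a sequence of point blow-ups $Z_1\to\Spec B$, and normality makes $H^1(Z,\OO_Z)$ inject into $H^1(Z_1,\OO_{Z_1})=0$.)
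\end{enumerate}
Facts \ref{F:res} and \ref{F:ray} also apply to $C_{k'}$, and the isomorphism $\Lie J\cong H^1(C,\OO_C)$ commutes with extension of $k$.

\subsection{The dual of the canonical filtration}
Taking $\mathcal L=\OO_\C$ in \ref{F:dual} and inverting $\pi$ identifies $V$ with the dual space of $W$.

\begin{lemma}\label{lem:dual}
For $\lambda\in[0,1]$, the lattice in $V$ dual to $L_\lambda$ is $V^{>\lambda-1}$.
\end{lemma}

\begin{proof}
Apply \ref{F:dual} to the inclusion $\OO_\C\subset\OO_\C(D_\lambda)$. It shows that the dual lattice is $H^0(\C,\omega_{\C/R}(-D_\lambda))$, which consists of the $\omega\in V$ with $\ord_E(\omega)\ge\lfloor\lambda N_E\rfloor$ for all $E$. Since orders are integers, this condition says that $\ord_E(\omega)+1>\lambda N_E$ for all $E$. That is, $\vcan(\omega)>\lambda-1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Fix a tame degree $d$. By \ref{F:res}, some regular model $\C'$ of $C_{k'}$ dominates $\C\otimes_RR'$. Let $f\colon\C'\to\C$ be the resulting proper morphism. The function fields of $\C$ and $\C'$ are $K=k(C)$ and $K'=\bigoplus_{m=0}^{d-1}\pi'^mK$. We need no information about the special fiber of $\C'$.

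\begin{lemma}\label{lem:cover}
We have
\begin{enumerate}[label=\textup{(\alph*)}]
\item $f_*\OO_{\C'}=\bigoplus_{m=0}^{d-1}\pi'^m\OO_\C(D_{m/d})$;
\item $R^1f_*\OO_{\C'}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) As $f$ is proper and $\C'$ is normal, $f_*\OO_{\C'}$ is the integral closure of $\OO_\C$ in $K'$. It is therefore stable under $\operatorname{Gal}(K'/K)=\mu_d$. Since $d$ is invertible and $\mu_d\subset R$, it is the direct sum of its intersections with the eigenspaces $\pi'^mK$. For $\varphi\in K^\times$, the element $\pi'^m\varphi$ is integral over an open subset of $\C$ exactly when its $d$-th power $\pi^m\varphi^d$ is regular there. This means $m\C_s+d\dv\varphi\ge0$, or equivalently $\dv\varphi+D_{m/d}\ge0$, on that open subset.

(b) Let $A$ be the local ring of $\C$ at a closed point, and let $Y=\C'\times_\C\Spec A$. It suffices to show that $H^1(Y,\OO_Y)=0$. Since $\C$ is snc, we can write $\pi=ux^ay^b$ with $u\in A^\times$, regular parameters $x,y$, and $a,b\ge0$. In an algebraic closure of $K'$, form the ring
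\[
B=A[u^{1/d},x^{1/d},y^{1/d}],
\]
and let $K''$ be its fraction field. Then $K''$ contains a $d$-th root of $\pi$, so it contains $K'$. It is a Kummer extension of $K$ of degree dividing $d^3$. Hence $n=[K'':K']$ is invertible in $R$.

The domain $B$ is regular. Indeed, it is finite over the normal ring $A$, so its maximal ideals have height two and contain $x^{1/d}$ and $y^{1/d}$. These two elements generate each maximal ideal locally, because $B/(x^{1/d},y^{1/d})$ is a quotient of the product of fields $\tilde k[T]/(T^d-\bar u)$.

Let $\nu\colon Z\to Y$ be the normalisation of $Y$ in $K''$. It is finite, since $Y$ is normal and $K''/K'$ is separable. The elements of $B$ are integral over $A$, so they are regular functions on $Z$. This gives a proper birational morphism $Z\to\Spec B$, and \ref{F:van} yields $H^1(Z,\OO_Z)=0$. Finally, $\frac1n\operatorname{Tr}_{K''/K'}$ splits the inclusion $\OO_Y\to\nu_*\OO_Z$. So $H^1(Y,\OO_Y)$ is a direct summand of $H^1(Z,\OO_Z)=0$.
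\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
By \ref{F:ray}, the Leray spectral sequence and Lemma~\ref{lem:cover},
\begin{equation}\label{eq:split}
\Lie\J'=H^1(\C',\OO_{\C'})=H^1(\C,f_*\OO_{\C'})=\bigoplus_{m=0}^{d-1}\pi'^mH^1(\C,\OO_\C(D_{m/d})).
\end{equation}
After inverting $\pi$ this becomes the decomposition $W\otimes_kk'=\bigoplus_m\pi'^mW$. Now take images in that space.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\gamma_1\le\dots\le\gamma_g$ be the list in which each $j\in[0,1)$ occurs $\dim_{\tilde k}\Gr^{-j}V$ times. It has $g$ entries, because $\vcan$ takes a discrete set of values and $V^{>0}=\pi V^{>-1}$ has colength $g$ in the lattice $V^{>-1}$. We must show that $j_i=\gamma_i$.

By \ref{F:ray} we have $\Lie\J=L_0$. So Proposition~\ref{prop:main} describes the module \eqref{eq:Q} as
\[
Q=\bigoplus_{m=0}^{d-1}\pi'^m(L_{m/d}/L_0).
\]
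Let $0\le n\le d$. Multiplication by $\pi'^n$ maps the $m$-th summand injectively into the $(m+n)$-th if $m+n<d$. Otherwise it kills the $m$-th summand, since $\pi L_{m/d}\subset L_0$. Thus $\ell(\pi'^nQ)=\sum_{0\le m<d-n}\ell(L_{m/d}/L_0)$. For $1\le n\le d$, Lemma~\ref{lem:dual} now gives
\begin{align*}
\#\{i: c_i(d)\ge n\}&=\ell(\pi'^{n-1}Q)-\ell(\pi'^nQ)=\ell(L_{1-n/d}/L_0)\\
&=\ell(V^{>-1}/V^{>-n/d})=\#\{i: d\gamma_i\ge n\}.
\end{align*}
Both lists are nondecreasing, and both counts vanish for $n=d$. Therefore
\[
c_i(d)=\lfloor d\gamma_i\rfloor\qquad\text{for every tame degree }d.
\]
Dividing by $d$ and passing to the limit gives $j_i=\gamma_i$.
\end{proof}

\begin{remark}\label{rem:indep}
By Proposition~\ref{prop:main}, the lattice $L_{m/d}=W\cap\pi'^{-m}\Lie\J'$ depends only on $C$. The fractions $m/d$ are dense in $[0,1)$ and $D_\lambda$ is a right-continuous step function of $\lambda$, so the same holds for every $L_\lambda$. By Lemma~\ref{lem:dual}, the valuation $\vcan$ is independent of $\C$.
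\end{remark}

\section{Jumps in terms of the special fiber}\label{sec:formula}

A formula for the jumps in terms of the combinatorics of $\C_s$ was first obtained in \cite[Theorem~5.4.1]{EHN15}. It is remarked in \cite{KMW23} that orthogonal bases do not appear to recover it. The decomposition \eqref{eq:split} gives such a formula by Riemann--Roch.

\begin{corollary}
Let $j\in[0,1)$, and let $G$ be the sum of the components $E$ with $jN_E\in\Z$. The multiplicity of $j$ as a jump of $J$ is
\[
G\cdot\lceil j\C_s\rceil-\chi(\OO_G)+\delta_{j,0},
\]
where $\chi(\OO_G)=\sum_{E\subset G}(1-g(E))-\#\operatorname{Sing}(G)$ and $\delta_{j,0}$ is the Kronecker symbol.
\end{corollary}

\begin{proof}
Every $D_\lambda$ with $\lambda<1$ equals some $D_{m/d}$ with $d$ tame, and $\OO_\C(D_1)\cong\OO_\C$. By \eqref{eq:split}, each $H^1(\C,\OO_\C(D_\lambda))$ is thus a summand of a free $R$-module, so it equals $L_\lambda$.

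Put $\lambda=1-j$ and take $\kappa<\lambda$ close to $\lambda$. Then $D_\lambda-D_\kappa=G$. By Theorem~\ref{thm:main} and Lemma~\ref{lem:dual}, the multiplicity of $j$ is $\ell(L_\lambda/L_\kappa)$. Consider the exact sequence
\[
0\to\OO_\C(D_\kappa)\to\OO_\C(D_\lambda)\to\OO_G(D_\lambda)\to0.
\]
The first map induces the inclusion $L_\kappa\subset L_\lambda$ on $H^1$. On $H^0$ it induces $R=R$ if $j>0$, and $R\subset\pi^{-1}R$ if $j=0$. Since $H^2$ vanishes on $\C$, the long exact sequence and Riemann--Roch on $G$ give
\[
\delta_{j,0}-\ell(L_\lambda/L_\kappa)=\chi(\OO_G(D_\lambda))=\chi(\OO_G)+G\cdot D_\lambda .
\]
The formula follows, because $D_\lambda=\C_s-\lceil j\C_s\rceil$ and $G\cdot\C_s=0$.
\end{proof}

\end{document}
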